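\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{c_{\rm LLW}}
\newcommand{\sn}{s_{\rm nlp}}
\newcommand{\oc}{\overline{c}_3}
\newcommand{\uc}{\underline{c}_3}

\title[Stacked invasion waves: a short proof]
{Stacked invasion waves with three species:\\ a short proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu, Liu and Lam on the spreading speed of the slowest species in a three-species competition-diffusion system. The hypotheses and conclusions are unchanged. The upper estimate follows from one exponential barrier and one comparison with a modified traveling wave. The lower estimate follows from one compactly supported sub-solution, moved along line segments. The proof uses no Hamilton-Jacobi limit and no continuation argument.
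\end{abstract}

\maketitle

\section{Introduction}

Competitors that enter an empty habitat together may sort themselves into successive fronts, each of which changes the environment met by the next. For three species, the basic model is the Lotka-Volterra system
\begin{equation}\label{sys}
\begin{cases}
\partial_t u_1-d_1\partial_{xx}u_1=r_1u_1(1-u_1-a_{12}u_2-a_{13}u_3),\\
\partial_t u_2-\partial_{xx}u_2=u_2(1-a_{21}u_1-u_2-a_{23}u_3),\\
\partial_t u_3-d_3\partial_{xx}u_3=r_3u_3(1-a_{31}u_1-a_{32}u_2-u_3),
\end{cases}
\quad t>0,\ x\in\mathbb R,
\end{equation}
with positive constants $d_i,r_i,a_{ij}$ and initial data $u_i(0,\cdot)=u_{i,0}$. This system has no comparison principle. We always assume the hierarchy
\begin{equation}\label{hier}
d_3r_3<1<d_1r_1,\qquad a_{21}<1<a_{12},\qquad a_{31}+a_{32}<1.
\end{equation}
Thus $u_1$ is the fastest species, $u_2$ displaces it, and the slowest species $u_3$ can invade both. Liu, Liu and Lam \cite{LLL} estimated the speed of $u_3$ in terms of the other two speeds, and found it exactly when the third front is nonlocally pulled. Our aim is a simpler proof of their theorem.

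\subsection{Spreading speeds of the two faster species}

The initial data $u_{i,0}\in C(\mathbb R;[0,1])$ are non-trivial, and $u_{1,0},u_{2,0}$ have compact support. The decay of $u_{3,0}$ is described by a parameter $\lambda\in(0,\infty]$:
\begin{itemize}
\item[$({\rm H}_\lambda)$] If $\lambda=\infty$, then $u_{3,0}$ has compact support. If $\lambda<\infty$, then $u_{3,0}>0$, and $e^{\lambda x}u_{3,0}(x)$ stays between two positive constants as $x\to\infty$.
\end{itemize}
Without competitors, $u_3$ would spread at the speed
\[
\sigma_3(\lambda)=d_3q+\frac{r_3}{q},\qquad\text{where } q=\min\bigl\{\lambda,\sqrt{r_3/d_3}\bigr\}.
\]
Its maximal and minimal speeds in \eqref{sys} are
\begin{align*}
\oc&=\inf\Bigl\{c>0:\ \lim_{t\to\infty}\sup_{x>ct}u_3(t,x)=0\Bigr\},\\
\uc&=\sup\Bigl\{c>0:\ \liminf_{t\to\infty}\inf_{ct-1<x<ct}u_3(t,x)>0\Bigr\}.
\end{align*}
Clearly $\uc\le\oc$. As in \cite{LLL}, the speeds of the first two fronts are treated as data.

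\begin{definition}
A solution of \eqref{sys} satisfies $({\rm H}_{c_1,c_2,\lambda})$ if its initial data are as above, $c_1>c_2>\sigma_3(\lambda)$, and for all small $\eta>0$,
\begin{equation}\label{H}
\begin{cases}
\lim\limits_{t\to\infty}\sup\limits_{x>(c_1+\eta)t}(|u_1|+|u_2|)=0,\\
\lim\limits_{t\to\infty}\sup\limits_{(c_2+\eta)t<x<(c_1-\eta)t}(|u_1-1|+|u_2|)=0,\\
\lim\limits_{t\to\infty}\sup\limits_{(\oc+\eta)t<x<(c_2-\eta)t}(|u_1|+|u_2-1|)=0,\\
\lim\limits_{t\to\infty}\sup\limits_{x>(\oc+\eta)t}|u_3|=0.
\end{cases}
\end{equation}
\end{definition}

\subsection{The spreading speed of the slowest species}

Two reference speeds enter the result.

\begin{definition}\label{def:s}
Put $\mathcal R(s)=r_3(1-a_{31}\chi_{\{c_2\le s\le c_1\}}-a_{32}\chi_{\{s\le c_2\}})$, and let $\rho_{\rm nlp}$ be the viscosity solution of
\begin{equation}\label{HJ}
\min\{\rho-s\rho'+d_3|\rho'|^2+\mathcal R(s),\,\rho\}=0\ \text{ in }(0,\infty),\qquad
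\rho(0)=0,\quad\lim_{s\to\infty}\frac{\rho(s)}{s}=\lambda.
\end{equation}
The nonlocally pulled speed is $\sn=\sn(c_1,c_2,\lambda)=\sup\{s:\rho_{\rm nlp}(s)=0\}$.
\end{definition}

\begin{definition}\label{def:c}
Put $f(u,v)=1-a_{21}-u-a_{23}v$ and $g(u,v)=1-a_{32}u-v$. The system
\begin{equation}\label{two}
\partial_tu-\partial_{xx}u=uf(u,v),\qquad \partial_tv-d_3\partial_{xx}v=r_3vg(u,v)
\end{equation}
has one stable constant equilibrium $(u^*,v^*)$. It is $(0,1)$ if $a_{23}\ge1-a_{21}$, and the coexistence state otherwise. We write $\cL$ for the least speed $c$ of a positive traveling wave $(\varphi,\psi)(x-ct)$ of \eqref{two} with
\[
(\varphi,\psi)(-\infty)=(u^*,v^*),\qquad(\varphi,\psi)(+\infty)=(1-a_{21},0).
\]
\end{definition}

We use the following classical fact \cite{Kanon,LLW,LWL}:
\begin{equation}\label{classical}
0<\cL\le2\sqrt{d_3r_3},\ \text{ and there is such a wave with speed $\cL$ and }\varphi'\ge0\ge\psi'.
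\end{equation}

\begin{thma}[Liu, Liu and Lam \cite{LLL}]
Suppose that \eqref{hier} holds and that
\begin{equation}\label{extra}
d_1=1,\qquad a_{31}a_{12}\le a_{32}.
\end{equation}
If a solution of \eqref{sys} satisfies $({\rm H}_{c_1,c_2,\lambda})$ with $\lambda\in(0,\infty]$, then
\begin{equation}\label{bounds}
2\sqrt{d_3r_3(1-a_{31}-a_{32})}\le\uc\le\oc\le\max\{\sn,\cL\}<c_2,
\end{equation}
and for all small $\eta>0$,
\begin{equation}\label{zones}
\begin{cases}
\lim\limits_{t\to\infty}\sup\limits_{x>(c_1+\eta)t}(|u_1|+|u_2|+|u_3|)=0,\\
\lim\limits_{t\to\infty}\sup\limits_{(c_2+\eta)t<x<(c_1-\eta)t}(|u_1-1|+|u_2|+|u_3|)=0,\\
\lim\limits_{t\to\infty}\sup\limits_{(\oc+\eta)t<x<(c_2-\eta)t}(|u_1|+|u_2-1|+|u_3|)=0,\\
\liminf\limits_{t\to\infty}\inf\limits_{0\le x<(\uc-\eta)t}u_3>0.
\end{cases}
\end{equation}
When $\sn\ge\cL$, one has $\uc=\oc=\sn$.
\end{thma}

Let us compare the two proofs. The difficulty is that \eqref{H} describes the environment of $u_3$ only ahead of the unknown ray $x=\oc t$. In \cite{LLL}, one passes to a Hamilton-Jacobi limit with discontinuous coefficients. The bound on $\oc$ is then lowered by two nested continuation arguments, one in the speed of a ray and one in a parameter multiplying $a_{31}$.

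We work directly at the unknown ray. If $\oc>\sn$, an explicit barrier shows that, just ahead of this ray, $u_3$ decays at least at every spatial rate $\mu$ with
\[
d_3\mu^2-\oc\mu+r_3(1-a_{32})<0.
\]
If also $\oc>\cL$, some of these rates exceed the decay rate of the wave in \eqref{classical}. A copy of that wave moving slightly more slowly than $\oc$ then lies above $u_3$ on a nearby ray, and one comparison contradicts the definition of $\oc$. We modify the wave so that this comparison needs no information on the solution behind the front.

Besides \eqref{classical}, the proof uses the maximum principle, the parabolic Harnack inequality and, in the appendix, two textbook properties of viscosity sub-solutions. No result of \cite{LLL,LLL1,LLL2} is assumed.

\subsection{Related results}

Acceleration of a front by a distant favorable region was found by Holzer and Scheel \cite{HS}. Girardin and Lam \cite{GL} established it for two competitors by means of piecewise defined super- and sub-solutions. The Hamilton-Jacobi method of Freidlin \cite{Fr} and Evans and Souganidis \cite{ES} was applied to competition systems in \cite{LLL1,LLL2,LLL}; see the survey \cite{LWY}. For scalar equations in shifting environments there are also proofs by direct comparison \cite{GGM,GG}, and Jin \cite{Jin} reduces a predator-prey problem to the scalar case. In these results the shifting environment is prescribed.

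Several ingredients below come from earlier work. The use of \eqref{two}, and the plan of turning an exponential bound on a ray into a comparison with a traveling wave, are from \cite{LLL1,LLL}. Lemma \ref{lem:gap} is a shortened form of an argument in \cite[Appendix A]{LLL}. The formula in Subsection \ref{sub:rho} is a recursive form of \cite[Theorem C]{LLL}. Barriers made of exponential pieces appear in \cite{GL,GGM}, and perturbing a wave to obtain a barrier goes back to Fife and McLeod \cite{FM}. The lower estimate follows Freidlin's least-action paths with the standard cosine sub-solution. What we add is the argument at the ray $x=\oc t$ (Lemma \ref{lem:decay} and Proposition \ref{prop:upper}) and the particular barrier of Lemma \ref{lem:wave}.

\subsection{Organization of the paper}

Section \ref{sec:pre} gives a formula for $\rho_{\rm nlp}$ and constructs the modified wave. Section \ref{sec:proof} proves Theorem A. Appendix \ref{app} checks the formula against Definition \ref{def:s}, and is the only place where we argue with viscosity solutions.

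\section{Preliminaries}\label{sec:pre}

From now on the hypotheses of Theorem A are in force. We write $d=d_3$, $r=r_3$, $y_+=\max\{y,0\}$ and
\[
R_0=r,\qquad R_1=r(1-a_{31}),\qquad R_2=r(1-a_{32}),\qquad R_3=r(1-a_{31}-a_{32}).
\]
By \eqref{hier} and \eqref{extra} we have $a_{31}<a_{32}$, so $R_0>R_1>R_2>R_3>0$.

\subsection{A formula for $\rho_{\rm nlp}$}\label{sub:rho}

For $j=0,1,2$ and $q\ge0$, let
\[
\ell_{j,q}(s)=qs-dq^2-R_j.
\]
The function $E=e^{-t\ell_{j,q}(x/t)}$ solves $\partial_tE-d\partial_{xx}E=R_jE$. Given $p_j\in(0,\infty]$, define for $s\ge0$
\begin{equation}\label{rhoj}
\rho_j(s)=\max_{0\le q\le p_j}\ell_{j,q}(s)=
\begin{cases}
\frac{s^2}{4d}-R_j&\text{if }s\le2dp_j,\\
\ell_{j,p_j}(s)&\text{if }s\ge2dp_j.
\end{cases}
\end{equation}
This function is $C^1$, convex and strictly increasing, and $\rho_j(0)<0$. Its tangent line at $s$ is $\ell_{j,q}$ with $q=\rho_j'(s)=\min\{p_j,s/(2d)\}$.

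Take $p_0=\lambda$. Then $\rho_0$ vanishes at $\sigma_3(\lambda)$, so it is positive at $c_1$ and $c_2$. We now choose $p_1$ and $p_2$ in turn. Suppose that $\rho_{j-1}(c_j)>0$. As $q$ runs from $0$ to $\rho_{j-1}'(c_j)\le c_j/(2d)$, the number $\ell_{j,q}(c_j)$ increases strictly from $-R_j$ to $\rho_{j-1}(c_j)+R_{j-1}-R_j$. Hence there is a unique $p_j$ with
\begin{equation}\label{match}
0<p_j<\rho_{j-1}'(c_j),\qquad\rho_j(c_j)=\ell_{j,p_j}(c_j)=\rho_{j-1}(c_j).
\end{equation}
The function $\rho_{j-1}-\rho_j$ is non-decreasing, and it vanishes at $c_j$ with positive derivative. Therefore
\begin{equation}\label{order}
\rho_j>\rho_{j-1}\ \text{ on }[0,c_j),\qquad\rho_j<\rho_{j-1}\ \text{ on }(c_j,\infty).
\end{equation}
In particular $\rho_1(c_2)>\rho_0(c_2)>0$, so the step $j=2$ can be carried out.

\begin{lemma}\label{lem:rho}
The function $\max\{0,\rho_0,\rho_1,\rho_2\}$ is the unique viscosity solution of \eqref{HJ}.
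\end{lemma}

The verification is in Appendix \ref{app}. By \eqref{order}, this function equals $\rho_0$ on $[c_1,\infty)$, $\rho_1$ on $[c_2,c_1]$ and $(\rho_2)_+$ on $[0,c_2]$. Also $\rho_2>\rho_0=0$ at $\sigma_3(\lambda)$. Hence
\begin{equation}\label{snlp}
\sn\text{ is the zero of }\rho_2,\qquad\text{and}\qquad0<\sn<\sigma_3(\lambda).
\end{equation}

\subsection{A modified traveling wave}

Fix the wave $(\varphi,\psi)$ of \eqref{classical}. It satisfies
\begin{equation}\label{tw}
\varphi''+\cL\varphi'+\varphi f(\varphi,\psi)=0,\qquad d\psi''+\cL\psi'+r\psi g(\varphi,\psi)=0.
\end{equation}

\begin{lemma}\label{lem:tail}
The function $z=-\psi'/\psi$ is positive and has a limit $\nu\in(0,\infty)$ at $+\infty$. Moreover,
\begin{equation}\label{nu}
d\nu^2-\cL\nu+R_2<0.
\end{equation}
\end{lemma}

\begin{proof}
Differentiate the second equation of \eqref{tw}. Since $\varphi'\ge0$, the function $-\psi'\ge0$ is a non-trivial super-solution of a linear equation, so it is positive. Next,
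\[
dz'=dz^2-\cL z+rg(\varphi,\psi),
\]
and $rg(\varphi,\psi)$ tends to $G=r(1-a_{32}(1-a_{21}))>R_2$ at $+\infty$. For large $\xi$ we have $z(\xi)\le\cL/d$, since otherwise $z$ would blow up. Also for large $\xi$, a given level $k$ with $dk^2-\cL k+G\ne0$ can be crossed in only one direction. So $z$ has a finite limit $\nu\ge0$, which must satisfy $d\nu^2-\cL\nu+G=0$. This gives $\nu>0$ and \eqref{nu}.
\end{proof}

\begin{lemma}\label{lem:wave}
For every $c>\cL$ there are smooth functions $\Phi\le\varphi$ and $\Psi\ge\psi$, and a number $M>0$, such that $\Psi(+\infty)=0$ and
\begin{align}
\Phi\le0\ \text{ and }\ \Psi&\ge1&&\text{on }(-\infty,-M],\label{w0}\\
\Phi''+c\Phi'+\Phi f(\Phi,\Psi)&\ge0&&\text{where }\Phi>0,\label{w1}\\
d\Psi''+c\Psi'+r\Psi g(\Phi_+,\Psi)&\le0&&\text{on }\mathbb R.\label{w2}
\end{align}
\end{lemma}

\begin{proof}
Put $\delta=c-\cL$, and fix $\gamma\in(0,c)$ with $4d\gamma\le\delta$. Either $u^*=0$ or $a_{23}<1$, so $a_{23}a_{32}u^*\le u^*$. We can therefore choose $K>0$ with
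\begin{equation}\label{K}
a_{32}u^*<Kv^*,\qquad a_{23}Kv^*<u^*+\gamma(c-\gamma).
\end{equation}
With $\ep>0$ to be chosen, define
\[
h(\xi)=\ep e^{-\gamma\xi},\qquad\Phi=(1-h)\varphi,\qquad\Psi=(1+Kh)\psi.
\]
Only \eqref{w1} and \eqref{w2} need proof. Where $h<1$, we use \eqref{tw}, $\varphi'\ge0$, $\varphi\ge u^*$ and $\psi\le v^*$ to get
\begin{align*}
\frac{\Phi''+c\Phi'}{\Phi}+f(\Phi,\Psi)
&=\delta\frac{\varphi'}{\varphi}+\frac{h}{1-h}\Bigl(2\gamma\frac{\varphi'}{\varphi}+\gamma(c-\gamma)\Bigr)+h(\varphi-a_{23}K\psi)\\
&\ge h\bigl(\gamma(c-\gamma)+u^*-a_{23}Kv^*\bigr)>0.
\end{align*}
This is \eqref{w1}. Since $\varphi-\Phi_+\le h\varphi$ and $d\gamma<c$, we also have
\begin{align*}
\frac{d\Psi''+c\Psi'}{\Psi}+rg(\Phi_+,\Psi)
&\le-\delta z+\frac{Kh}{1+Kh}\bigl(2d\gamma z-\gamma(c-d\gamma)\bigr)+rh(a_{32}\varphi-K\psi)\\
&\le-\frac{\delta z}{2}+rh(a_{32}\varphi-K\psi).
\end{align*}
By \eqref{K}, we have $a_{32}\varphi\le K\psi$ on some half-line $(-\infty,\xi_0]$. On $[\xi_0,\infty)$, Lemma \ref{lem:tail} gives $\inf z>0$, while the last term is at most $r\ep e^{-\gamma\xi_0}$. So \eqref{w2} holds when $\ep$ is small.
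\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

By the maximum principle, $0<u_i\le1$ for $t>0$. We write the third equation as
\begin{equation}\label{u3}
\partial_tu_3-d\partial_{xx}u_3=(\Gamma-ru_3)u_3,\qquad\Gamma=r(1-a_{31}u_1-a_{32}u_2)\in[R_3,R_0].
\end{equation}
For each finite $q\in(0,\lambda]$ there is $C_q$ with $u_{3,0}(x)\le C_qe^{-qx}$ on $\mathbb R$. Hence
\begin{equation}\label{free}
u_3(t,x)\le C_q\,e^{-t\ell_{0,q}(x/t)}.
\end{equation}
The choice $q=\min\{\lambda,\sqrt{r/d}\}$ shows that $\oc\le\sigma_3(\lambda)<c_2$.

\subsection{Estimating $\oc$ from above}

We use the wedges
\[
\Omega(a,b,T)=\{(t,x):t\ge T,\ at\le x\le bt\}.
\]
The first lemma controls $\Gamma$ across the second front, about which \eqref{H} says nothing.

\begin{lemma}\label{lem:gap}
If $\oc<a<c_2<b<c_1$, then $\limsup\limits_{t\to\infty}\max\limits_{at\le x\le bt}\Gamma(t,x)\le R_1$.
\end{lemma}

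\begin{proof}
Let $m=u_1+a_{12}u_2$ and $\ep\in(0,1)$. By \eqref{H}, for large $T$ we have $a_{13}u_3\le\ep$ and $a_{23}u_3\le\ep$ in $\Omega(a,b,T)$, and $m\ge1-\ep$ on its two sides. Since $d_1=1$ and $a_{21}u_1+u_2\le m$,
\[
\partial_tm-\partial_{xx}m\ge(r_1u_1+a_{12}u_2)(1-\ep-m)\quad\text{in }\Omega(a,b,T).
\]
As $r_1=d_1r_1>1$, the right side is at least $m(1-\ep-m)$ wherever $m\le1-\ep$. By comparison, $m\ge Y(t)$ in the wedge, where $Y'=Y(1-\ep-Y)$ and $Y(T)\in(0,1-\ep)$ is small. Now $Y(t)\to1-\ep$, and $\Gamma\le r(1-a_{31}m)$ by \eqref{extra}. Let $\ep\to0$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:decay}
Suppose that $\oc>\sn$, and let $\mu>0$ satisfy $d\mu^2-\oc\mu+R_2<0$. Then there is $\hat c\in(\oc,c_2)$ such that
\[
\limsup_{t\to\infty}\frac1t\log u_3(t,\hat ct)\le-\mu(\hat c-\oc).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We choose the constants. Let $\ell_0$, $\ell_1$, $\ell_2$ be the tangent lines to $\rho_0$ at $c_1$, to $\rho_1$ at $c_2$, and to $\rho_2$ at $\oc$, respectively. Convexity and \eqref{match} give
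\[
\ell_1(c_1)\le\ell_0(c_1),\qquad\ell_2(c_2)\le\ell_1(c_2),\qquad0<\ell_2'\le p_2<\ell_1'.
\]
Since $\sn<\oc<c_2$, \eqref{order} and \eqref{snlp} give $\rho_2(\oc)>\max\{0,\rho_1(\oc)\}$. So we can fix $k_1,k_2$, and then $\hat c\in(\oc,c_2)$, with
\[
\max\{0,\ell_1(\oc)\}<k_1<k_2<\ell_2(\oc),\qquad\mu(\hat c-\oc)\le\ell_2(\oc)-k_2.
\]
Put $a=\oc+\eta$ and $b=c_1-\eta$. For all small $\eta>0$ we have $a<\hat c<c_2<b$ and
\begin{equation}\label{lines}
\ell_1(a)\le k_1,\qquad\ell_1(b)-k_1\le\ell_0(b),\qquad\ell_2-k_2\le\ell_1-k_1\ \text{ on }[c_2-\eta,\infty).
\end{equation}

\smallskip\noindent
\textbf{Step 2.} We show that $u_3\le C\min\{W_1,W_2\}$ in $\Omega=\Omega(a,b,T)$ for some $C$ and $T$, where
\[
W_1=e^{t(k_1-\ell_1(x/t))},\qquad W_2=e^{t(k_2-\ell_2(x/t))}+e^{-\mu(x-at)}.
\]
With $\kappa=\min\{k_1,\ \oc\mu-d\mu^2-R_2\}>0$, we have
\[
(\partial_t-d\partial_{xx})W_j\ge(R_j+\kappa)W_j\qquad(j=1,2).
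\]
By Lemma \ref{lem:gap} and \eqref{H}, we can fix $T$ so that
\begin{equation}\label{Gam}
\Gamma<R_1+\kappa\ \text{ in }\Omega,\qquad\Gamma<R_2+\kappa\ \text{ in }\Omega\cap\{x\le(c_2-\eta)t\}.
\end{equation}
Let $W=\min\{W_1,W_2\}$. By \eqref{lines}, we have $W=W_1$ for $x\ge(c_2-\eta)t$, $W\ge1$ on $x=at$, and $W\ge e^{-t\ell_0(b)}$ on $x=bt$. In view of \eqref{free}, there is $C$ such that $u_3<CW$ on the parabolic boundary of $\Omega$.

Suppose that $u_3=CW$ somewhere in $\Omega$, and take such a point with $t$ least. Choose $j$ with $W=W_j$ there, taking $j=1$ if $x\ge(c_2-\eta)t$. The function $CW_j-u_3$ is non-negative up to that time and vanishes at that point. Hence, at that point,
\[
0\ge(\partial_t-d\partial_{xx})(CW_j-u_3)\ge(R_j+\kappa-\Gamma)u_3,
\]
which contradicts \eqref{Gam}.

\smallskip\noindent
\textbf{Step 3.} Since $\ell_2(\hat c)-k_2\ge\mu(\hat c-\oc)$, Step 2 gives
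\[
u_3(t,\hat ct)\le CW_2(t,\hat ct)\le2Ce^{-\mu(\hat c-\oc-\eta)t}\qquad(t\ge T).
\]
As $\hat c$ does not depend on $\eta$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\oc\le\max\{\sn,\cL\}$.
\end{proposition}

\begin{proof}
Suppose not. By \eqref{nu} and $\oc>\cL$, there is $\mu>\nu$ with $d\mu^2-\oc\mu+R_2<0$. Take $\hat c$ from Lemma \ref{lem:decay}, and then $c\in(\cL,\oc)$ so close to $\oc$ that
\[
\nu(\hat c-c)<\mu(\hat c-\oc).
\]
By Lemma \ref{lem:tail}, $\psi(\xi)=e^{-(\nu+o(1))\xi}$ as $\xi\to\infty$. By \eqref{H}, $u_2(t,\hat ct)\to1$. So there is $T>0$ such that
\begin{equation}\label{ray}
u_2(t,\hat ct)\ge1-a_{21},\qquad u_3(t,\hat ct)\le\psi((\hat c-c)t)\qquad\text{for }t\ge T.
\end{equation}
Take $\Phi,\Psi,M$ from Lemma \ref{lem:wave}, and set
\[
\xi=x-ct-\hat cT-M,\qquad P=\Phi_+(\xi)-u_2,\qquad Q=u_3-\Psi(\xi).
\]
Then $P,Q\le0$ on the parabolic boundary of $\Omega(0,\hat c,T)$. For $t=T$ or $x=0$, this follows from \eqref{w0}. For $x=\hat ct$, it follows from \eqref{ray}, because $\Phi_+\le1-a_{21}$, $\Psi\ge\psi$ and $\psi$ decreases.

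Since $0\le u_1\le1$,
\[
\partial_tu_2-\partial_{xx}u_2\ge u_2f(u_2,u_3),\qquad\partial_tu_3-d\partial_{xx}u_3\le ru_3g(u_2,u_3).
\]
Note that $\Phi>0$ where $P>0$, and $\Psi<1$ where $Q>0$. Thus \eqref{w1} and \eqref{w2} give
\begin{align*}
\partial_tP-\partial_{xx}P&\le Pf(\Phi,\Psi)+u_2(a_{23}Q-P)\le P+a_{23}Q_+&&\text{where }P>0,\\
\partial_tQ-d\partial_{xx}Q&\le rQg(u_2,u_3)+r\Psi(a_{32}P-Q)\le r(Q+P_+)&&\text{where }Q>0.
\end{align*}
For $N>1+a_{23}+2r$, the function $e^{-Nt}\max\{P,Q\}$ therefore has no positive maximum on $\Omega(0,\hat c,T)\cap\{t\le T'\}$, for any $T'$. Hence $u_3\le\Psi(\xi)$ in $\Omega(0,\hat c,T)$.

Now $\Psi(+\infty)=0$, and $u_3\to0$ uniformly in $x\ge\hat ct$ because $\hat c>\oc$. It follows that $\oc\le c$, a contradiction.
\end{proof}

\subsection{Estimating $\uc$ from below}

Since $|\Gamma-ru_3|\le r$ in \eqref{u3}, the parabolic Harnack inequality \cite{Lie} gives, for each $L>0$, a constant $C_L$ such that
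\begin{equation}\label{harnack}
u_3(t,x)\le C_L\,u_3(t+1,x')\qquad\text{for }t\ge1,\ |x-x'|\le L.
\end{equation}

\begin{lemma}\label{lem:seg}
Let $\beta\in\mathbb R$ and $R,\ep>0$, and put $\kappa=R-\frac{\beta^2}{4d}-3\ep$. There are $L,\delta>0$ with the following property. Let $1\le t_0\le t_1-1$ and $x_1=x_0+\beta(t_1-t_0)$. If $\Gamma\ge R-\ep$ in the tube
\[
\{(t,x):t_0\le t\le t_1,\ |x-x_0-\beta(t-t_0)|\le L\},
\]
then $u_3(t_1,x_1)\ge\delta\min\{1,\ u_3(t_0,x_0)e^{\kappa(t_1-t_0)}\}$.
\end{lemma}

\begin{proof}
Define $L$ by $d\pi^2/(4L^2)=\ep$. With $y=x-x_0-\beta(t-t_0)$, let
\[
Z=Ae^{\kappa(t-t_0)}e^{-\beta y/(2d)}\cos\frac{\pi y}{2L},\qquad A=\delta\min\{e^{-\kappa(t_1-t_0)},\,u_3(t_0,x_0)\}.
\]
Then $\partial_tZ-d\partial_{xx}Z=(R-2\ep)Z$, and $Z=0$ for $|y|=L$. The factor $Ae^{\kappa(t-t_0)}$ is at most $\delta$ at $t_0$ and at $t_1$, hence in between. So for small $\delta$, independent of the endpoints, we have $rZ\le\ep$ in the tube, and $Z$ is a sub-solution of \eqref{u3} there. By \eqref{harnack}, a smaller such $\delta$ also gives $Z\le u_3$ on the section $t=t_0+1$. Comparison yields $u_3(t_1,x_1)\ge Z(t_1,x_1)$, which is the claim.
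\end{proof}

We measure the decay of $u_3$ along rays by
\[
w(s)=\limsup_{t\to\infty}\Bigl(-\frac1t\log u_3(t,st)\Bigr)\ge0\qquad(s>0).
\]
Let $I_0=(c_1,\infty)$, $I_1=(c_2,c_1)$, $I_2=(\oc,c_2)$ and $I_3=(0,\infty)$. By \eqref{H} and \eqref{u3}, we have $\Gamma\ge R_j-o(1)$ as $t\to\infty$, uniformly for $x/t$ in any closed interval contained in $I_j$. Along a line segment, $x/t$ is monotone. So Lemma \ref{lem:seg} applies with $R=R_j$ to segments whose endpoints have $x/t$ in such an interval, provided $t_0$ is large. Letting $t\to\infty$ and then $\ep\to0$, we obtain for $s,b\in I_j$
\begin{align}
w(s)&\le\Bigl(\frac{s^2}{4d}-R_j\Bigr)_+,\label{A}\\
w(s)&\le\Bigl(\tau w(b)+(1-\tau)\Bigl(\frac{\beta^2}{4d}-R_j\Bigr)\Bigr)_+\quad\text{if }s=\tau b+(1-\tau)\beta,\ \ 0<\tau<1.\label{B}
\end{align}
In both cases the segment ends at $(t,st)$. For \eqref{A} it starts at $(t_0,st_0)$ with $t_0$ large and fixed. For \eqref{B} it starts at $(\tau t,b\tau t)$.

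\begin{lemma}\label{lem:w}
The function $w$ is continuous on $(0,\infty)$, and $w\le(\rho_j)_+$ on $I_j$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} By \eqref{A} with $j=3$, $w$ is finite. For $0<|s-b|<1$, apply \eqref{B} with $j=3$, $1-\tau=|s-b|$ and $\beta=b\pm1$. This gives $w(s)\le w(b)+|s-b|(b+1)^2/(4d)$. Exchanging $s$ and $b$, we see that $w$ is continuous.

\smallskip\noindent
\textbf{Step 2.} Let $s\in I_0$. If $s\le2d\lambda$, the claim is \eqref{A}. Otherwise $\lambda<\infty$ and $\beta=2d\lambda<s$. Apply Lemma \ref{lem:seg} to the segment of slope $\beta$ that starts at a large fixed time $t_0$ and ends at $(t,st)$. It lies to the right of the ray of speed $s$, and $x_0=(s-\beta)t+\beta t_0$. Since $e^{rt}u_3$ is a super-solution of the heat equation, $({\rm H}_\lambda)$ gives $\inf_{x\ge0}e^{\lambda x}u_3(t_0,x)>0$. Therefore
\[
w(s)\le\Bigl(\lambda(s-\beta)+\frac{\beta^2}{4d}-R_0\Bigr)_+=\rho_0(s).
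\]

\smallskip\noindent
\textbf{Step 3.} We treat $j=1$ and then $j=2$. Write $\ell=\ell_{j,p_j}$ and $\beta=2dp_j$, so that $\ell(\beta)=\frac{\beta^2}{4d}-R_j$. The previous case, continuity and \eqref{match} give $w(c_j)\le\rho_{j-1}(c_j)=\ell(c_j)$. Let $s\in I_j$. If $s\le\beta$, the claim is \eqref{A}. Otherwise $s=\tau c_j+(1-\tau)\beta$ for some $\tau\in(0,1)$. Letting $b\uparrow c_j$ in \eqref{B}, with $s$ and $\beta$ fixed, we get
\[
w(s)\le\bigl(\tau\ell(c_j)+(1-\tau)\ell(\beta)\bigr)_+=\ell(s)_+=\rho_j(s)_+.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pers}
If $w(b)=0$, then $\liminf\limits_{t\to\infty}\inf\limits_{0\le x\le ct}u_3(t,x)>0$ for every $c\in(0,b)$. In particular $\uc\ge b$.
\end{lemma}

\begin{proof}
Put $\theta=\frac{R_3}{2}(1-\frac cb)$, and $t_0=t_0(x)=\max\{1,x/b\}$. Since $w(b)=0$ and $u_3$ is positive and continuous, there is $\delta'\in(0,1)$ with $u_3(t_0,x)\ge\delta'e^{-\theta t_0}$ for all $x\ge0$. If $t$ is large and $0\le x\le ct$, then $t_0\le ct/b\le t-1$. Lemma \ref{lem:seg} with $\beta=0$, $R=R_3$ and $\ep=R_3/6$ gives
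\[
u_3(t,x)\ge\delta\min\bigl\{1,\ \delta'e^{-\theta t_0+R_3(t-t_0)/2}\bigr\}\ge\delta\delta'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm A}]
By \eqref{A} with $j=3$, we have $w(2\sqrt{dR_3})=0$. So Lemma \ref{lem:pers} gives $\uc\ge2\sqrt{dR_3}$. Proposition \ref{prop:upper}, \eqref{classical} and \eqref{snlp} give
\[
\oc\le\max\{\sn,\cL\}\le\sigma_3(\lambda)<c_2.
\]
This proves \eqref{bounds}.

The first three lines of \eqref{zones} follow from \eqref{H}, because $\oc<c_2$. By the definition of $\uc$, there is $b>\uc-\eta$ with $\liminf_{t\to\infty}u_3(t,bt)>0$. Then $w(b)=0$, and Lemma \ref{lem:pers} gives the fourth line.

Finally, let $\sn\ge\cL$. Then $\oc\le\sn<c_2$, so $\sn$ lies in the closure of $I_2$. Lemma \ref{lem:w} and \eqref{snlp} give $w(\sn)=0$, and Lemma \ref{lem:pers} gives $\uc\ge\sn$. Hence $\uc=\oc=\sn$.
\end{proof}

\begin{remark}
The last paragraph used the condition $\sn\ge\cL$ only through $\oc\le\sn$. Consequently $\oc\ge\sn$ holds whether or not $\sn\ge\cL$.
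\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:rho}}\label{app}

Let $\mathcal R^*$ and $\mathcal R_*$ be the upper and lower semicontinuous envelopes of $\mathcal R$. A continuous function $\tilde\rho\ge0$ solves the equation in \eqref{HJ} in the viscosity sense if, for all $\phi\in C^1$ and $s>0$,
\begin{align}
\tilde\rho-s\phi'+d|\phi'|^2+\mathcal R^*&\ge0&&\text{at local minima $s$ of }\tilde\rho-\phi,\label{super}\\
\tilde\rho-s\phi'+d|\phi'|^2+\mathcal R_*&\le0&&\text{at local maxima $s$ of $\tilde\rho-\phi$ with }\tilde\rho(s)>0.\label{sub}
\end{align}
Requiring the extrema to be strict, as in \cite{LLL}, gives the same notion, since one can add a quadratic to $\phi$. Write $\rho=\max\{0,\rho_0,\rho_1,\rho_2\}$, and note that $0\le2d\rho'(s\pm)\le s$.

\smallskip\noindent
\textbf{Step 1.} We show that $\rho$ is a solution. The boundary conditions are clear. By \eqref{rhoj}, the equation holds classically except at $c_1$, $c_2$ and the zero of $\rho_2$. At each of these points $\rho$ has a convex corner, so \eqref{sub} is void. In \eqref{super} we have $\phi'(s)\le\rho'(s+)\le s/(2d)$ and $\mathcal R^*(s)\ge\mathcal R(s+)$. As $q\mapsto dq^2-sq$ decreases for $q\le s/(2d)$, the left side of \eqref{super} is at least
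\[
\rho(s)-s\rho'(s+)+d|\rho'(s+)|^2+\mathcal R(s+)=0.
\]

\smallskip\noindent
\textbf{Step 2.} We show that every solution satisfies $\tilde\rho\ge\rho$. Put $c_0=\infty$. For $j=0,1,2$ we have $\mathcal R^*\le R_j$ on $(0,c_j)$. So by \eqref{super}, the function $\tilde\rho-\ell_{j,q}$ has no negative local minimum there. It is positive at $s=0$. For $j=0$ and $0\le q<\lambda$ it tends to $+\infty$ as $s\to\infty$, and hence $\tilde\rho\ge\rho_0$. For $j=1$ and then $j=2$, with $0\le q\le p_j$, it is non-negative at $c_j$ by \eqref{match} and the previous case. Hence $\tilde\rho\ge\rho_j$ on $[0,c_j]$, and so $\tilde\rho\ge\rho$.

\smallskip\noindent
\textbf{Step 3.} We show that $D=\tilde\rho-\rho\le0$. Where $\tilde\rho>0$, \eqref{sub} implies $|\tilde\rho'|\le s/d$ in the viscosity sense. So $\tilde\rho$ is locally Lipschitz there, and \eqref{sub} holds with $\phi'=\tilde\rho'$ at its points of differentiability \cite[Chapter II]{BCD}. Subtracting $\rho-s\rho'+d|\rho'|^2+\mathcal R\ge0$, we find
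\[
D\le(s-2d\rho')D'\qquad\text{a.e.\ on }\{D>0\}.
\]
Hence $2d\rho'<s$ and $sD'\ge D$ a.e.\ on this set. If $D(s_0)>0$, it follows that $D(s)/s\ge D(s_0)/s_0$ for all $s\ge s_0$. For $\lambda<\infty$ this contradicts $D(s)/s\to0$. For $\lambda=\infty$ it contradicts $2d\rho'=s$ on $(c_1,\infty)$. \qed

\end{document}
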